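\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\NH}{\mathcal N_H}

\begin{document}
\title{\textbf{Sum-product and Fourier decay in $\R^n$: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Li's theorem on the Fourier decay of multiplicative convolutions of measures on the ring $\R^n$, including Bourgain's case $n=1$. An elementary one-page argument takes the place of the discretized sum-product theorem.
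\end{abstract}

\section{Introduction}

This note gives a short proof of a theorem of Li \cite[Theorem 1.1]{Li}, first proved on the real line by Bourgain \cite{B10}. The theorem says that a product of sufficiently many independent, non concentrated random vectors has polynomially small Fourier transform.

Fix $n\geq1$. We write $x=(x^1,\dots,x^n)$ for a point of $\R^n$, and we multiply points coordinatewise. For a Borel probability measure $\mu$ on $\R^n$, put $\hat\mu(\xi)=\int e^{2i\pi\br{\xi,x}}\dd\mu(x)$, and let $\mu_k$ be the law of $x_1\cdots x_k$, where the $x_i$ are independent with law $\mu$.

\begin{thm}\label{thm:main}
For every $\kappa_0>0$ there are $\epsilon,\epsilon_1>0$ and $k\in\mathbb N$ with the following property for all sufficiently small $\delta>0$. If a probability measure $\mu$ on $[1/2,1]^n$ satisfies
\begin{equation}\label{eq:hyp}
\mu\{x:|\br{v,x}-c|\leq\rho\}\leq\delta^{-\epsilon}\rho^{\kappa_0}
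\qquad\text{for all }v\in\mathbb S^{n-1},\ c\in\R,\ \rho\geq\delta,
\end{equation}
then $|\hat\mu_k(\xi)|\leq\delta^{\epsilon_1}$ whenever $\|\xi\|\in[\delta^{-1}/2,\delta^{-1}]$.
\end{thm}

Li's proof starts from a theorem of He and de Saxc\'e on representations of Lie groups \cite{HS1}, and deduces a discretized sum-product estimate. A dyadic decomposition and an additive-multiplicative Balog-Szemer\'edi-Gowers theorem turn this into an $L^2$-flattening lemma. The lemma is iterated on auxiliary additive convolutions, and a bilinear estimate finishes the proof. The route through discretized sum-product estimates and flattening is also taken in \cite{HS2} for semisimple algebras, and in \cite{OSS}, which finds the essentially optimal $k$ for $n=1$. See \cite{Liang} for a recent account of Bourgain's argument. Short proofs of the sum-product input are known for $\R$ \cite{GKZ,OSW} and for division algebras \cite{OR}, but these do not cover the ring $\R^n$ for $n\geq2$.

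Here the whole sum-product input is the next statement. Let $K\geq2$ and $0<\kappa\leq1/2$. Call a probability measure $\nu$ on $\R^n$ \textbf{$(K,\kappa)$ non concentrated} if
\[
\nu\{x:|\br{v,x}-c|\leq\rho\}\leq K\rho^{\kappa}
\qquad\text{for all }v\in\mathbb S^{n-1},\ c\in\R,\ \rho>0.
\]
For a compact set $A\subset\R^n$, define an increasing sequence of compact sets by
\[
\br A_0=A\cup\{0\},\qquad \br A_{s+1}=\{x+y,\ x-y,\ xy:\ x,y\in\br A_s\}.
\]

\begin{thm}\label{thm:segment}
There are $s,C_0$, depending only on $n$ and $\kappa$, with the following property. If a compact set $A\subset[-2,2]^n$ carries a $(K,\kappa)$ non concentrated measure, then $\br A_s$ contains a segment
\[
[0,1]d=\{\lambda d:0\leq\lambda\leq1\}
\]
such that every coordinate of $d$ is at least $K^{-C_0}$.
\end{thm}

\begin{rem}
We cover a segment by sums with real coefficients, and then eliminate the coefficients one at a time using linear relations. This scheme is due to Edgar and Miller \cite{EM}. Its quantitative version on $\R$, by O'Regan, Shmerkin and Wang \cite[Theorem 1.1]{OSW}, is the closest earlier work. They find relations by pigeonholing lattice translates, with a number of operations that depends on $K$. We find them by doubling an extremal representation (Lemma \ref{lem:elim}). This takes a bounded number of operations and is not affected by zero divisors. The doubling recalls Hyers's argument for almost additive maps \cite{Hy} and the halving maps of \cite{GKZ}.
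\end{rem}

\begin{rem}
To deduce Theorem \ref{thm:main}, we work with the sets of frequencies where the Fourier transforms are large, as one does for exponential sums in $\mathbb F_p$; see \cite{BGK} and \cite[Chapter 4]{TV}. If these sets stop growing as factors are removed, then a large part of one of them is almost stable under a segment of dilations. It must then be dense along a long segment, which non concentration forbids. So a single segment in Theorem \ref{thm:segment} is enough, and we need no covering numbers at scale $\delta$, dyadic decomposition or final bilinear estimate.

From additive combinatorics we use only Ruzsa's covering lemma and, once, the ordinary Balog-Szemer\'edi-Gowers theorem. Proofs of both are included. Li's discretized sum-product estimate \cite[Theorem 1.4]{Li} is neither used nor reproved.
\end{rem}

\subsection*{Notation}
Constants in $O(\cdot)$ and $\ll$ depend only on $n$ and $\kappa$. We write $X\lesssim Y$ for $X\leq K^{O(1)}Y$. Since $K\geq2$, this absorbs constant factors, and its meaning does not change if $K$ is replaced by a bounded power of $K$. The Lebesgue measure of a set $S$ is $|S|$, and $B(x,r)$ is a closed ball. For $a$ in $\R$ or $\R^n$, we put $aS=\{ax:x\in S\}$.

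\section{Sum-product estimates in $\R^n$}

Non concentration gives Fourier decay on average along every segment. We will use this again in Section \ref{sec:app}.

\begin{lem}\label{lem:line}
If $\nu$ is $(K,\kappa)$ non concentrated, then for all $t_0,t\in\R^n$ with $t\neq0$,
\[
\int_0^1|\hat\nu(t_0+\lambda t)|^2\dd\lambda\leq 2K\|t\|^{-\kappa}.
\]
\end{lem}
\begin{proof}
Expand the square and integrate in $\lambda$. The result is at most
\begin{align*}
\iint\min\{1,|\br{t,x-y}|^{-1}\}\dd\nu(x)\dd\nu(y)
&=\int_0^1(\nu\otimes\nu)\{|\br{t,x-y}|\leq 1/u\}\dd u\\
&\leq K\|t\|^{-\kappa}\int_0^1u^{-\kappa}\dd u\leq2K\|t\|^{-\kappa}.\qedhere
\end{align*}
\end{proof}

If real coefficients are allowed, a standard averaging argument of Marstrand type fills a ball.

\begin{lem}\label{lem:ball}
Let $A$ be as in Theorem \ref{thm:segment} and let $N=\lceil(n+2)/\kappa\rceil$. There are $v_1,\dots,v_N\in[0,1]$ and $\rho\in(0,1]$ with $\rho\gtrsim1$ such that
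\[
B(0,\rho)\subset v_1(A-A)+\dots+v_N(A-A).
\]
\end{lem}
\begin{proof}
Let $\nu$ be the measure carried by $A$. For $v\in[0,1]^N$, let $\sigma_v$ be the law of $\sum_iv_i(x_i-y_i)$, where the $x_i,y_i$ are independent with law $\nu$. Then $\hat\sigma_v(t)=\prod_i|\hat\nu(v_it)|^2\geq0$, and Lemma \ref{lem:line} gives
\[
\int_{[0,1]^N}\int_{\R^n}(1+\|t\|)\hat\sigma_v(t)\dd t\dd v
\leq(2K)^N\int_{\R^n}(1+\|t\|)\min\{1,\|t\|^{-n-2}\}\dd t\lesssim1.
\]
By Fourier inversion, for some $v$ the measure $\sigma_v$ has a density $f$ with Lipschitz constant $\lesssim1$. This density is largest at $0$, because $\hat\sigma_v\geq0$. It is supported in $[-4N,4N]^n$, so $f(0)\gg1$. Hence $f>0$ on a ball $B(0,\rho)$ with $\rho\gtrsim1$. Finally, the support of $\sigma_v$ lies in the compact set $\sum_iv_i(A-A)$.
\end{proof}

The key step removes one coefficient.

\begin{lem}\label{lem:elim}
Let $R\subset\R^n$ be compact, with $0,d\in R$. Let $m\geq1$, $v_0=1$ and $v_1,\dots,v_m\in[0,1]$, and suppose that
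\[
[0,1]d\subset v_0R+\dots+v_mR.
\]
Then for each $j\in\{1,\dots,n\}$ there is $\tilde d\in\br R_4$ such that $|\tilde d^j|\geq|d^j|^2$ and
\[
[0,1]\tilde d\subset v_0\br R_4+\dots+v_{m-1}\br R_4.
\]
\end{lem}
\begin{proof}
Consider all representations
\[
\lambda d=v_0r_0+\dots+v_mr_m,\qquad \lambda\in[0,1],\quad r_i\in R.
\]
By compactness we can choose one for which $|r_m^j|$ is maximal. One of the competitors is given by $\lambda=v_m$ and $(0,\dots,0,d)$, so $|r_m^j|\geq|d^j|$.

Write $2\lambda=e+\lambda'$ with $e\in\{0,1\}$ and $\lambda'\in[0,1]$, and take a representation $\lambda'd=\sum_iv_ir_i'$. Put
\[
q_0=2r_0-(r_0'+ed),\qquad q_i=2r_i-r_i'\quad(1\leq i\leq m).
\]
Then $q_i\in\br R_2$ and $\sum_iv_iq_i=0$. By maximality,
\[
|q_m^j|\geq2|r_m^j|-|(r_m')^j|\geq|r_m^j|\geq|d^j|.
\]
Take $\tilde d=dq_m$. Given $\tau\in[0,1]$, write $\tau d=\sum_iv_ip_i$ with $p_i\in R$. Then
\[
\tau\tilde d=\sum_{i=0}^mv_i(p_iq_m-p_mq_i).
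\]
Each bracket lies in $\br R_4$, and the one with $i=m$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segment}]
Let $\nu$ be the measure carried by $A$, take $v_1,\dots,v_N,\rho$ from Lemma \ref{lem:ball}, and fix $j$. Some ball $B$ of diameter $\rho$ has $\nu(B)\gg\rho^n$. If $w$ is the diameter of the projection of $A\cap B$ to the $j$-th axis, then $\nu(B)\leq Kw^\kappa$, so $w\gtrsim1$. Thus there is $d_0\in A-A$ with $\|d_0\|\leq\rho$ and $|d_0^j|\gtrsim1$.

By Lemma \ref{lem:ball}, the hypothesis of Lemma \ref{lem:elim} holds for $d_0$, with $R=\br A_1$ and $m=N$. Applying that lemma $N$ times, we obtain a vector $d_j$ with
\[
[0,1]d_j\subset\br A_{4N+1},\qquad |d_j^j|\geq|d_0^j|^{2^N}\gtrsim1.
\]
Do this for each $j$, and set $d=d_1d_1+\dots+d_nd_n$. All coordinates of $d$ are $\gtrsim1$. For $\lambda\in[0,1]$ we have $\lambda d=\sum_jd_j(\lambda d_j)\in\br A_{4N+1+n}$.
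\end{proof}

\section{Application to multiplicative convolutions}\label{sec:app}

We need two classical facts about addition. Let $\NH(X)$ be the least number of translates of $H$ that cover $X$.

\begin{lem}[Ruzsa covering]\label{lem:cover}
If $X,Y\subset\R^n$ are nonempty bounded open sets, then $X$ is covered by at most $|X+Y|/|Y|$ translates of $Y-Y$.
\end{lem}
\begin{proof}
Take a maximal family of disjoint sets $x_i+Y$ with $x_i\in X$. It has at most $|X+Y|/|Y|$ members. For $x\in X$, the set $x+Y$ meets some $x_i+Y$, so $x\in x_i+Y-Y$.
\end{proof}

\begin{prop}[Balog-Szemer\'edi-Gowers]\label{prop:bsg}
Let $S,S'\subset\R^n$ be nonempty bounded open sets with $|S'|\leq K|S|$. Suppose that $\Prob(t-t'\in S')\geq1/K$ for $t,t'$ independent and uniform in $S$. Then there are a Borel set $T\subset S$ and a bounded open set $H=-H$ such that
\[
T-T\subset H,\qquad |H|\lesssim|S|\lesssim|T|,\qquad \NH(H+H)\lesssim1.
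\]
\end{prop}
This is the approximate group form of the theorem, see \cite[Section 5]{Tao}. The Appendix recalls its proof.

\subsection{Growth of sets of frequencies}

\begin{prop}\label{prop:growth}
There is $C=C(n,\kappa)\geq1$ with the following property. Let $\nu$ be a $(K,\kappa)$ non concentrated measure on $[1/2,1]^n$, and let $S,S'\subset\R^n$ be bounded open sets such that:
\begin{itemize}
\item[(i)] for every Borel set $T\subset S$ of positive measure,
\[
\Prob\big(a(t-t')\in S'\big)\geq1/K,
\]
where $a,t,t'$ are independent, $a$ has law $\nu$, and $t,t'$ are uniform in $T$;
\item[(ii)] for all $t_0,t\in\R^n$ with $t\neq0$,
\[
|\{\lambda\in[0,1]:t_0+\lambda t\in S\}|\leq K\|t\|^{-\kappa}.
\]
\end{itemize}
If $|S|>K^C$, then $|S'|>K|S|$.
\end{prop}

The proof uses two familiar ideas: many dilates lying largely in one small set must overlap, and the dilations that almost preserve a set behave like a ring (compare \cite{BKT} and \cite[Chapters 2 and 4]{TV}).

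\begin{proof}
We assume that $S$ is nonempty and $|S'|\leq K|S|$, and we prove that $|S|\lesssim1$.

\medskip
\textbf{An approximate group.} By (i) with $T=S$, there is $a\in[1/2,1]^n$ such that $\Prob(t-t'\in a^{-1}S')\geq1/K$. Also $|a^{-1}S'|\leq2^nK|S|$. Let $T$ and $H$ be given by Proposition \ref{prop:bsg} for the pair $S,a^{-1}S'$, and put $M=\NH(H+H)\lesssim1$.

\medskip
\textbf{Many dilates of $H$ overlap.} Apply (i) to this set $T$. Since $T-T\subset H$,
\[
\frac1K\leq\int\frac{|H\cap a^{-1}S'|}{|T|}\dd\nu(a)\leq\frac{2^n}{|T|}\int|aH\cap S'|\dd\nu(a).
\]
So the function $g(x)=\nu\{a:x\in aH\}$ satisfies $\int_{S'}g\gtrsim|S|$. By Cauchy-Schwarz,
\[
\iint|aH\cap a'H|\dd\nu(a)\dd\nu(a')=\int g^2\geq\frac1{|S'|}\Big(\int_{S'}g\Big)^2\gtrsim|H|.
\]
Division by $a'\in[1/2,1]^n$ does not decrease volumes. Hence we can fix $a'$ and $\theta\gtrsim1$ such that $\int|(a/a')H\cap H|\dd\nu(a)\geq2\theta|H|$. Then $a/a'$ lies, with probability at least $\theta$, in the compact set
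\[
A=\{b\in[1/2,2]^n:|bH\cap H|\geq\theta|H|\}.
\]
The law of $a/a'$ is $(K,\kappa)$ non concentrated, because $\br{v,a/a'}=\br{v/a',a}$ and $\|v/a'\|\geq\|v\|$. Conditioned on $A$, it is $(K/\theta,\kappa)$ non concentrated. Theorem \ref{thm:segment} therefore gives $s=O(1)$ and $d$ with
\begin{equation}\label{eq:seg}
[0,1]d\subset\br A_s,\qquad\min_jd^j\gtrsim1.
\end{equation}

\medskip
\textbf{Sums and products of dilations.} Let $b\in A$ and $Y=bH\cap H$. Then
\[
|bH+Y|\leq|b(H+H)|\leq2^nM|H|\lesssim|Y|.
\]
As $Y-Y\subset H+H$, Lemma \ref{lem:cover} gives $\NH(bH)\lesssim1$.

Now let $b,b'\in\R^n$ be arbitrary. If $bH\subset F+H$ and $b'H\subset F'+H$, then $bb'H\subset bF'+F+H$ and $(b\pm b')H\subset F+F'+H+H$. Hence
\[
\NH(bb'H),\ \NH\big((b\pm b')H\big)\leq M\,\NH(bH)\,\NH(b'H).
\]
Iterating $s$ times gives $\NH(bH)\lesssim1$ on $\br A_s$, and so
\begin{equation}\label{eq:small}
|H+bH|\leq M\,\NH(bH)\,|H|\lesssim|T|\qquad\text{for all }b\in\br A_s.
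\end{equation}

\medskip
\textbf{Averaging along the segment.} Let $t,u,u'$ be independent and uniform in $T$, and let $b\in\br A_s$. The function $f(x)=\Prob(x\in T+bu)$ has integral $|T|$ and vanishes outside a translate of $H+bH$. By Cauchy-Schwarz and \eqref{eq:small},
\[
\Prob\big(t+b(u-u')\in T\big)=\frac1{|T|}\int f^2\geq\frac{|T|}{|H+bH|}\gtrsim1.
\]
Take $b=\lambda d$ and integrate over $\lambda\in[0,1]$. Since $T\subset S$, assumption (ii) and \eqref{eq:seg} give
\[
1\lesssim\E\|d(u-u')\|^{-\kappa}\lesssim\E\|u-u'\|^{-\kappa}\ll|T|^{-\kappa/n}.
\]
For the last inequality, note that $\int_T\|u-u'\|^{-\kappa}\dd u$ can only increase if $T$ is replaced by the ball of the same volume centred at $u'$. We conclude that $|S|\lesssim|T|\lesssim1$.
\end{proof}

\subsection{Proof of the Fourier decay}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa=\min\{\kappa_0,1\}/4$, let $C$ be given by Proposition \ref{prop:growth}, and set
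\[
\eta=\frac{\kappa}{2C},\qquad k=\lceil n/\eta\rceil+2,\qquad\epsilon=\epsilon_1=3^{-k}\eta.
\]
Throughout, $\delta$ is small in terms of $n$ and $\kappa$. Put $K=\delta^{-\eta}$ and $\alpha_i=\delta^{3^i\epsilon}$, so that $\alpha_{i+1}=\alpha_i^3$ and $\alpha_k=1/K$. Suppose, for a contradiction, that $|\hat\mu_k(\xi)|>\delta^\epsilon$ for some $\xi$ with $\|\xi\|\in[\delta^{-1}/2,\delta^{-1}]$.

\medskip
\textbf{Smoothing.} Let $\nu$ be the law of $(1-\delta^2)x+\delta^2u$, where $x$ has law $\mu$ and $u$ is independent and uniform in $[1/2,1]^n$. This is a measure on $[1/2,1]^n$. Each factor has moved by $O(\delta^2)$, so
\begin{equation}\label{eq:large}
|\hat\nu_k(\xi)|\geq\delta^\epsilon-O(k\delta)\geq3\alpha_1.
\end{equation}
Consider a slab $\{y:|\br{v,y}-c|\leq\rho\}$ with $\|v\|=1$. If $\delta^4\leq\rho\leq1$, its $\delta$-neighbourhood is covered by two slabs of half-width $\rho^{1/4}\geq\delta$, so its $\nu$-measure is at most $2\delta^{-\epsilon}\rho^\kappa$ by \eqref{eq:hyp}. If $\rho<\delta^4$, conditioning on $x$ shows that its $\nu$-measure is $\ll\rho\delta^{-2}\leq\rho^\kappa$. Thus $\nu$ is $(O(\delta^{-\epsilon}),\kappa)$ non concentrated.

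Multiplication by a fixed element of $[2^{-k},1]^n$ increases the non concentration constant by a factor at most $2^k$. Conditioning on all factors but one, we see that
\begin{equation}\label{eq:nc}
\nu_1,\dots,\nu_k\text{ are }(\delta^{-2\epsilon},\kappa)\text{ non concentrated.}
\end{equation}
Define the bounded open sets
\[
S_i=\{t\in\R^n:\ \|t\|<2^i\delta^{-1},\ |\hat\nu_{k-i}(t)|>\alpha_i\},\qquad1\leq i\leq k-1.
\]
They are linked by the identity
\begin{equation}\label{eq:rec}
\hat\nu_m(t)=\int\hat\nu_{m-1}(at)\dd\nu(a).
\end{equation}

\medskip
\textbf{The first set is large.} By \eqref{eq:large} and \eqref{eq:rec}, the set $W$ of $a\in[1/2,1]^n$ with $|\hat\nu_{k-1}(a\xi)|\geq2\alpha_1$ has $\nu(W)\geq\alpha_1$. The function $\hat\nu_{k-1}$ is $2\pi\sqrt n$-Lipschitz, so $B(a\xi,r)\subset S_1$ for $a\in W$, where $r=\alpha_1/(7\sqrt n)$. Some coordinate of $\xi$ satisfies $|\xi^j|\gg\delta^{-1}$, so for fixed $t$ the condition $\|a\xi-t\|\leq r$ confines $a^j$ to an interval of length $O(\delta)$. By Fubini and \eqref{eq:nc},
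\[
\alpha_1^{n+1}\ll\int_W|B(a\xi,r)|\dd\nu(a)\leq\int_{S_1}\nu\{a:\|a\xi-t\|\leq r\}\dd t\ll\delta^{\kappa-2\epsilon}|S_1|.
\]
Thus $|S_1|\gg\delta^{-\kappa+(3n+5)\epsilon}$. Since $(3n+5)\epsilon<\eta\leq\kappa/2$, we get
\begin{equation}\label{eq:first}
|S_1|>\delta^{-\kappa/2}=K^C.
\end{equation}

\medskip
\textbf{The sets grow.} Let $1\leq i\leq k-2$ and $m=k-i$. We check the assumptions of Proposition \ref{prop:growth} for $S=S_i$ and $S'=S_{i+1}$. By \eqref{eq:nc}, $\nu$ is $(K,\kappa)$ non concentrated. By Lemma \ref{lem:line} for $\nu_m$ and Chebyshev's inequality, (ii) holds with constant $2\delta^{-2\epsilon}\alpha_i^{-2}\leq\alpha_i^{-3}\leq K$.

For (i), let $T\subset S_i$ and $a,t,t'$ be as in that assumption, and put $\omega(t)=|\hat\nu_m(t)|/\hat\nu_m(t)$. By Cauchy-Schwarz and \eqref{eq:rec},
\begin{align*}
\alpha_i^2\leq\big(\E|\hat\nu_m(t)|\big)^2
&=\Big|\int\E\big[\omega(t)e^{2i\pi\br{t,x}}\big]\dd\nu_m(x)\Big|^2
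\leq\int\Big|\E\big[\omega(t)e^{2i\pi\br{t,x}}\big]\Big|^2\dd\nu_m(x)\\
&\leq\E|\hat\nu_m(t-t')|\leq\E|\hat\nu_{m-1}(a(t-t'))|.
\end{align*}
Since $\|a(t-t')\|<2^{i+1}\delta^{-1}$, the last term is at most $\alpha_{i+1}+\Prob(a(t-t')\in S_{i+1})$. This probability is therefore at least $\alpha_i^2-\alpha_i^3\geq\alpha_{i+1}\geq1/K$, which proves (i).

Starting from \eqref{eq:first}, we apply Proposition \ref{prop:growth} for $i=1,\dots,k-2$ in turn, and obtain
\[
|S_{k-1}|>K^{k-2}|S_1|>\delta^{-n-\kappa/2}.
\]
But $|S_{k-1}|\leq2^{kn}\delta^{-n}$ by definition. For small $\delta$ this is a contradiction.
\end{proof}

\section{Appendix}

We recall a proof of Proposition \ref{prop:bsg}; nothing here is new. The first half is Gowers's dependent random choice argument \cite{Go} (see also \cite[Section 6.4]{TV}), and the second half follows \cite[Proposition 4.5]{Tao}.

\begin{proof}[Proof of Proposition \ref{prop:bsg}]
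After a dilation we may assume that $|S|=1$.

\medskip
\textbf{A large subset with few differences.} Let $r(x)=|S'\cap(S'+x)|$, so that $\int r\leq K^2$. Put $\theta=1/(20K^2)$, and call a pair $(t,t')\in S\times S$ bad if $r(t-t')<\theta$. For $z$ uniform in $S$, let $U=S\cap(z+S')$, and let $\beta$ be the measure of the set of bad pairs in $U\times U$. By hypothesis $\E|U|\geq1/K$. A given pair $(t,t')$ lies in $U\times U$ with probability at most $r(t-t')$, so $\E\beta\leq\theta$. We can therefore fix $z$ such that
\[
|U|^2-10\beta\geq\frac1{2K^2}.
\]
Let $V$ be the set of $t\in U$ whose bad partners in $U$ have measure at most $|U|/3$. As $\beta\leq|U|^2/10$, we have $|V|\geq|U|/2\gtrsim1$. For $t,t'\in V$, at least a third of the points of $U$ form a bad pair with neither, so
\[
r*r(t-t')\geq\int_Ur(t-u)\,r(u-t')\dd u\geq\theta^2|U|/3.
\]
Thus $V-V$ lies in $D=\{r*r\geq\theta^2|U|/3\}$. Since $\int r*r\leq K^4$, we have $|D|\lesssim1$.

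\medskip
\textbf{Popular differences.} Let $\gamma=|V|^2/(2|D|)\gtrsim1$ and
\[
G=\{x:|V\cap(V+x)|>\gamma\}.
\]
This set is bounded, open and symmetric. The pairs in $V\times V$ whose difference is outside $G$ have measure at most $\gamma|D|=|V|^2/2$. So for some $t_0$, the set $T=V\cap(t_0+G)$ satisfies $|G|\geq|T|\geq|V|/2\gtrsim1$. Put $H=G+G$, which contains $T-T$.

Let $x=x_1+\dots+x_5$ with $x_i\in G$. For any $t_i\in V\cap(V+x_i)$, the points $t_i'=t_i-x_i$ lie in $V$, and
\[
x=t_1+(t_2-t_1')+(t_3-t_2')+(t_4-t_3')+(t_5-t_4')-t_5'.
\]
The map sending $(t_1,\dots,t_5)$ to the first five summands is a volume preserving affine bijection. Hence
\[
\one_V*\one_D*\one_D*\one_D*\one_D*\one_{-V}(x)\geq\gamma^5.
\]
Integrating over such $x$ gives $|H+H+G|\leq\gamma^{-5}|V|^2|D|^4\lesssim1$. In particular $|H|\lesssim1$, and Lemma \ref{lem:cover} with $X=H+H$ and $Y=G$ gives $\NH(H+H)\lesssim1$.
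\end{proof}

\end{document}
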